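# A short proof of uniform-in-time convergence for the hard-spheres Kac process, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heydecker proved that the empirical measure of Kac's hard-spheres process stays within Wasserstein distance $N^{\epsilon-1/d}$ of the Boltzmann flow, in $L^2$ and uniformly in time. He also proved a maximal inequality on long time intervals. We give a short proof of both theorems. An estimate for one Euler step shows that the Boltzmann flow contracts the Wasserstein distance exponentially, and a telescoping sum then reduces both theorems to one martingale bound on a unit time interval. The proof gives the optimal rate $N^{-1/d}$ in every $L^p$, with Lipschitz dependence on the initial data.

## 1. Introduction

### 1.1 Setting

Let $d\ge3$; dimension two is discussed in Section 6. Put $\langle v\rangle=(1+|v|^2)^{1/2}$. For a signed measure $\xi$ on $\mathbb R^d$ write
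$$\xi(f)=\int f\,d\xi,\qquad |\xi|_q=\int\langle v\rangle^q\,d|\xi| .$$
For a probability measure, $|\mu|_q$ is the moment $\Lambda_q(\mu)$ of [H]. Jensen's inequality gives $|\mu|_q^s\le|\mu|_{qs}$ for $s\ge1$.

Let $\mathcal S$ be the set of probability measures with $\mu(v)=0$ and $\mu(|v|^2)=1$, and let $\gamma\in\mathcal S$ be the isotropic Gaussian. The weighted Wasserstein distance on $\mathcal S$ is
$$W(\mu,\nu)=\sup\{(\mu-\nu)(\langle v\rangle^2g):\ |g|\le1,\ \operatorname{Lip}g\le1\}\le4 .$$

In the Kac process with $N\ge2$ particles, each unordered pair of velocities $v,v_*$ is replaced, at rate $2|v-v_*|/N$, by
$$v'=\tfrac12(v+v_*+|v-v_*|\sigma),\qquad v_*'=\tfrac12(v+v_*-|v-v_*|\sigma).$$
Here $\sigma$ is drawn from the uniform probability measure $d\sigma$ on $S^{d-1}$. The empirical measure is $\mu_t^N\in\mathcal S$, and the total jump rate is at most $2N$. Initial data are deterministic unless stated otherwise.

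Define
$$L_\rho f(v)=\iint|v-v_*|\,[f(v')+f(v_*')-f(v)-f(v_*)]\,d\sigma\,\rho(dv_*),\qquad Q(\rho,\xi)(f)=\xi(L_\rho f).$$
The bilinear map $Q$ is symmetric, and $Q(\rho,\xi)$ vanishes on the collision invariants $1,v_1,\dots,v_d,|v|^2$. Since $|v-v_*|$, $\langle v'\rangle$ and $\langle v'_*\rangle$ are at most $\langle v\rangle\langle v_*\rangle$,
$$|Q(\rho,\xi)|_q\le 4\,|\rho|_{q+1}|\xi|_{q+1}.\tag{1}$$
If $\mu\in\mathcal S$ has a finite moment of order greater than two, $\phi_t\mu\in\mathcal S$ denotes the solution of the Boltzmann equation $\dot\mu_t=Q(\mu_t,\mu_t)$ started from $\mu$ [LM1, N].

### 1.2 Known results

Kac [K] introduced the model, and Sznitman [S] proved convergence for hard spheres. Mischler and Mouhot [MM] obtained propagation of chaos uniformly in time, at a logarithmic rate. Norris [N] obtained the rate $N^{-1/d}$ for $W$, in probability and on bounded time intervals. More recently, Liu, Xu and Zhang [LXZ] obtained a rate by coupling, assuming an exponential moment.

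The best uniform-in-time results I know are the two main theorems of Heydecker [H, Theorems 1.1 and 1.2]. Write $W_t=W(\mu_t^N,\phi_t\mu_0)$. For small $\epsilon>0$, large $k=k(\epsilon,d)$ and some $\zeta=\zeta(d)>0$, they state that
$$\sup_{t\ge0}\|W_t\|_{L^2}\le Ca\,\big(N^{\epsilon-1/d}+W_0^\zeta\big)\qquad\text{if }|\mu_0^N|_k\le a,\ |\mu_0|_k\le a,\tag{H1}$$
and, for $p\ge2$ with conjugate exponent $p'$,
$$\Big\|\sup_{t\le T}W_t\Big\|_{L^p}\le Ca\,\big((1+T)^{1/p}N^{\epsilon-p'/(2d)}+W_0^\zeta\big)\qquad\text{if }|\mu_0^N|_{kp}\le a^p,\ |\mu_0|_k\le a.\tag{H2}$$
The constants do not depend on $N$, $T$ or $a$. I know of no later simplification of the proof.

### 1.3 Results

From now on, constants depend only on $d$ and on their subscripts.

**Theorem A.** There are $k_0\ge6$ and $\beta>0$ such that, for all $\mu,\nu\in\mathcal S$ with finite moments of order $k_0$ and all $t\ge0$,
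$$W(\phi_t\mu,\phi_t\nu)\le Ce^{-\beta t}\,|\mu+\nu|_{k_0}\,W(\mu,\nu).$$

**Theorem B.** There is $k=k(d)\ge4k_0$ such that, for all $p\ge2$ and $s,T\ge0$,
$$\Big\|\sup_{s\le t\le s+T}W(\mu_t^N,\phi_t\mu_0^N)\Big\|_{L^p}\le C_p\,|\mu_0^N|_{kp}^{1/p}\,(1+T)^{1/p}\,N^{-1/d}.$$

Suppose $|\mu_0^N|_{kp}\le a^p$ and $|\mu_0|_k\le a$. The two theorems and the triangle inequality give
$$\Big\|\sup_{s\le t\le s+T}W_t\Big\|_{L^p}\le C_p\,a\,\big((1+T)^{1/p}N^{-1/d}+e^{-\beta s}W_0\big).\tag{2}$$
Taking $s=0$ proves (H2). Taking $p=2$ and $T=0$ proves (H1), with moment order $2k$. In both cases the rate improves to $N^{-1/d}$, we get $\zeta=1$, and the moment order no longer depends on $\epsilon$.

The version of (H1) for random data also follows. If $\mathbb E|\mu_0^N|_{2k}\le a$ and $|\mu_0|_k\le a$, conditioning and Hölder's inequality give
$$\sup_t\|W_t\|_{L^2}\le Ca\,\big(N^{-1/d}+\|W_0\|_{L^4}\big),\qquad \|W_0\|_{L^4}\le2\|W_0\|_{L^2}^{1/2}.$$

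### 1.4 What is quoted

Besides well-posedness, we use four standard facts.

**(M) Moments.** For $q>2$,
$$\mathbb E|\mu_t^N|_q\le C_q\min\big(|\mu_0^N|_q,\,1+t^{2-q}\big),\qquad |\phi_t\mu|_q\le C_q\min\big(|\mu|_q,\,1+t^{2-q}\big).$$
These are the usual consequences of Povzner's inequality; see [N, Proposition 3.1 and Section 10] and [LM1].

**(R) Relaxation.** As $t\to\infty$, $|\phi_t\mu-\gamma|_2\to0$ uniformly in $\mu$. This is contained in the first main theorem of [LM2]. We need no rate.

**(S) Spectral gap.** Let $(\cdot,\cdot)_\gamma$ and $\|\cdot\|_\gamma$ be the inner product and norm of $L^2(\gamma)$. Let $\Pi$ be the orthogonal projection onto the span of the collision invariants. On functions of polynomial growth, $L_\gamma$ is symmetric, $\Pi L_\gamma=0$, and for some $\lambda>0$,
$$(f,L_\gamma f)_\gamma\le-\lambda\|f\|_\gamma^2\qquad\text{whenever }\Pi f=0 .$$
This goes back to Carleman and Grad; see [BM].

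**(BDG) Burkholder–Davis–Gundy.** A càdlàg Hilbert-space-valued martingale with $Z_0=0$ satisfies $\mathbb E\sup_{t\le1}\|Z_t\|^p\le C_p\,\mathbb E\big([Z]_1^{p/2}\big)$ for $p\ge2$ [MR, Theorem 1.1].

None of these estimates the dependence of a solution on its initial datum, or compares the particle system with the equation. No result of [H] is used.

### 1.5 What is simpler, and credit

The proof in [H] imports two large tools. One is the first- and second-order stability theory of the Boltzmann flow from [MM], which itself rests on relaxation and the spectral gap. The other is the branching-process representation of [N]. The proof then develops a calculus for derivatives of the flow, an interpolation decomposition, a multiscale decomposition of test functions, maximal inequalities for processes that are not martingales, and a bootstrap in time.

We need none of these. We never differentiate the flow with respect to its initial datum, and we never solve a linearised equation. The analysis is one inequality for an Euler step (Lemma 2). The probability is one application of (BDG) (Lemma 4).

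Several ideas are borrowed.

- Linearising at the midpoint of two paths and testing against weighted Lipschitz functions comes from [N]. The cancellation due to energy conservation goes back to Di Blasio.
- Transferring the $L^2$ gap to another norm is in the spirit of [Mo, GMM]. Compactness of the gain term goes back to Hilbert and Grad.
- For exact solutions, a logarithmic bound like (12) below is used in [MM, H].
- Bounding a Wasserstein distance by smoothing and an $H^{-1}$ norm is familiar from optimal matching [BL].
- The telescoping sum is the usual passage from local to global error in numerical analysis.

## 2. Test functions and the gain term

Write $L_\rho f=G_\rho f-\ell_\rho f$, where
$$\ell_\rho(v)=\int|v-v_*|\,\rho(dv_*),\qquad G_\rho f(v)=\iint|v-v_*|\,[f(v')+f(v_*')-f(v_*)]\,d\sigma\,\rho(dv_*).$$
For $\rho\in\mathcal S$, the function $\ell_\rho$ is $1$-Lipschitz, and $\ell_\rho(v)\ge|v|$ by Jensen's inequality.

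Fix a unit vector $e$ and set
$$\alpha=\int|e+\sigma|\,d\sigma-1,\qquad \beta=\tfrac14\min\big(\alpha,\ \lambda,\ \inf\ell_\gamma\big),\qquad w(v)=1-|v|+|v|^2 .$$
We have $0<\alpha\le1$, because $|e+\sigma|+|e-\sigma|>2$ for almost every $\sigma$. Hence $0<\beta\le\frac14$. Also $\frac12\langle v\rangle^2\le w\le\langle v\rangle^2$. The term $-|v|$ in $w$ will give strict dissipation at large velocities: when a fast particle collides, energy is conserved but the sum of the speeds increases on average.

For locally Lipschitz $f$, put
$$Df=|f|+\beta|\nabla f|,\qquad |\nabla f|(v)=\limsup_{u\to v}\frac{|f(u)-f(v)|}{|u-v|}.$$
Then $D(f+g)\le Df+Dg$ and $D(fg)\le Df\,Dg$. If $\psi$ is $1$-Lipschitz, then $D(f\circ\psi)\le(Df)\circ\psi$. Define
$$\mathcal F=\{f:Df\le w\},\qquad \|\xi\|=\sup_{f\in\mathcal F}\xi(f).$$
By the product rule, $C^{-1}W(\mu,\nu)\le\|\mu-\nu\|\le CW(\mu,\nu)$.

The velocities $v'$ and $v_*'$ are $1$-Lipschitz functions of each of $v$ and $v_*$. So if $f\in\mathcal F$ and $\rho$ is a signed measure with $|\rho|_3<\infty$, the integrand of $G_\rho f$ is locally Lipschitz in $v$, with constant $O(\langle v_*\rangle^3)$. The reverse Fatou lemma gives
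$$D(G_\rho f)(v)\le\iint(|v-v_*|+\beta)\,[w(v')+w(v_*')+w(v_*)]\,d\sigma\,|\rho|(dv_*).\tag{3}$$
In particular,
$$D\ell_\rho+D(G_\rho f)+D(L_\rho f)\le C|\rho|_3\langle v\rangle^3 .\tag{4}$$

**Lemma 1.**

(i) There is $C_0$ such that, for $f\in\mathcal F$ and $\rho\in\mathcal S$ with $|\rho|_3<\infty$,
$$D(G_\rho f)\le(\ell_\rho-3\beta)w+C_0|\rho|_3\langle v\rangle .$$

(ii) For each $R$ there is $\delta>0$ such that, if $f\in\mathcal F$ and $\|f\|_\gamma\le\delta$, then $D(G_\gamma f)\le\beta w$ on $\{|v|\le R\}$.

*Proof.* (i) The integral $\int(|v'|+|v_*'|)\,d\sigma$ equals $(1+\alpha)|v|$ when $v_*=0$. So in general it is at least $(1+\alpha)|v|-2|v_*|$. With conservation of energy, this gives
$$\int[w(v')+w(v_*')+w(v_*)]\,d\sigma\le w(v)-\alpha|v|+3\langle v_*\rangle^2 .$$
Insert this in (3) and use $\ell_\rho\ge|v|$:
$$D(G_\rho f)\le(\ell_\rho+\beta)w-\alpha|v|^2+C|\rho|_3\langle v\rangle .$$
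Since $\alpha|v|^2\ge4\beta(w-1)$, the claim follows.

(ii) Let $f_n\in\mathcal F$ with $\|f_n\|_\gamma\to0$. It suffices to show that $D(G_\gamma f_n)\to0$ uniformly on $\{|v|\le R\}$.

Write $L^1_q=L^1(\langle y\rangle^qdy)$. The functions $f_n$ and $\nabla f_n$ are bounded by $C\langle y\rangle^2$ and tend to zero as distributions. Therefore, as linear functionals on $L_2^1$, they tend to zero pointwise, and hence uniformly on compact subsets.

Substitute $v_*=v+u$ and put $u_\sigma=\frac12(u+|u|\sigma)$. Writing $\gamma$ also for the Gaussian density,
$$G_\gamma f(v)=\iint|u|\,\gamma(v+u)\,[2f(v+u_\sigma)-f(v+u)]\,d\sigma\,du .$$
We have $|u_\sigma|\le|u|$. The Jacobian of $u\mapsto u_\sigma$ is $2^{-d}(1+\sigma\cdot u/|u|)$, which is nonzero almost everywhere, so this map sends absolutely continuous measures to absolutely continuous measures. Hence the formula
$$\int\varphi\,Kg\,dy=\iint|u|\,g(u)\,[2\varphi(u_\sigma)-\varphi(u)]\,d\sigma\,du$$
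defines a bounded operator $K:L_3^1\to L_2^1$. The map $v\mapsto k_v=K[\gamma(v+\cdot)]$ is then $C^1$ into $L_2^1$, with gradient $k_v'=K[\nabla\gamma(v+\cdot)]$. By Rademacher's theorem and dominated convergence, at every $v$,
$$G_\gamma f(v)=\int f(v+y)k_v(y)\,dy,\qquad \nabla G_\gamma f(v)=\int\big[\nabla f(v+y)k_v(y)+f(v+y)k_v'(y)\big]dy .$$
Translation is strongly continuous on $L^1_2$. So for $|v|\le R$, the functions $k_v(\cdot-v)$ and the components of $k_v'(\cdot-v)$ range over a compact subset of $L_2^1$. This proves the uniform convergence. ∎

## 3. One Euler step

Fix $R$ such that $C_0(|\gamma|_3+1)\langle v\rangle\le\beta w$ for $|v|\ge R$, and take $\delta$ from Lemma 1(ii). Define
$$\mathcal F_*=\{f\in\mathcal F:\ \Pi f=0,\ \|f\|_\gamma\le\delta\},\qquad \|\xi\|_*=\sup_{f\in\mathcal F_*}\xi(f).$$
The collision invariants are polynomials of degree at most two, so
$$D(\Pi f)\le C\|f\|_\gamma\,w .\tag{5}$$
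Hence $f-\Pi f\in C\mathcal F_*$ for every $f\in\mathcal F$. It follows that
$$\|\xi\|_*\le\|\xi\|\le C\|\xi\|_*\qquad\text{if $\xi$ vanishes on the collision invariants.}\tag{6}$$

**Lemma 2.** There is $\eta=\eta(d)>0$ with the following property. Let $\rho\in\mathcal S$ with $|\rho|_3<\infty$. Let $\xi$ vanish on the collision invariants, with $|\xi|_4<\infty$. Then, as $h\downarrow0$:

(a) $\ \|\xi+hQ(\rho,\xi)\|\le(1+2C_0|\rho|_3h)\|\xi\|+O(h^2)$;

(b) $\ \|\xi+hQ(\rho,\xi)\|_*\le(1-\tfrac12\beta h)\|\xi\|_*+O(h^2)$, provided $|\rho-\gamma|_3\le\eta$.

*Proof.* The constants in $O(\cdot)$ may depend on $\rho$ and $\xi$, but not on $f$, $v$ or $h$. For $f\in\mathcal F$ and a constant $\kappa$ chosen below, treat the loss term implicitly and set
$$f_h=\frac{f+hG_\rho f}{B},\qquad B=1+h(\ell_\rho+\kappa).$$
For small $h$ we have $B\ge\frac12$ and $1/B=1+O(h\langle v\rangle)$. By (4),
$$f_h=f+\frac{h(L_\rho-\kappa)f}{B}=f+h(L_\rho-\kappa)f+O(h^2\langle v\rangle^4).\tag{7}$$
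Consequently
$$\big(\xi+hQ(\rho,\xi)\big)(f)=\xi(f+hL_\rho f)=(1+\kappa h)\,\xi(f_h)+O(h^2).\tag{8}$$
Since $B$ is $h$-Lipschitz, $B|\nabla f_h|\le|\nabla(Bf_h)|+h|f_h|$. Therefore
$$(B-\beta h)\,Df_h\le D(Bf_h)\le w+hD(G_\rho f).$$
So, for small $h$,
$$D(G_\rho f)\le(\ell_\rho+\kappa-\beta)w\quad\Longrightarrow\quad f_h\in\mathcal F.\tag{9}$$

(a) Take $\kappa=2C_0|\rho|_3$. The hypothesis of (9) holds by Lemma 1(i), since $\langle v\rangle\le 2w$. Now take the supremum over $f\in\mathcal F$ in (8).

(b) Take $\kappa=-\beta$, $f\in\mathcal F_*$ and $\eta\le1$. The hypothesis of (9) now reads $D(G_\rho f)\le(\ell_\rho-2\beta)w$. For $|v|\ge R$ it holds by Lemma 1(i) and the choice of $R$. For $|v|\le R$, Lemma 1(ii) and (4), applied to $\rho-\gamma$, give
$$D(G_\rho f)\le\beta w+C\eta,\qquad \ell_\rho\ge4\beta-C\eta .$$
So it holds there too if $\eta$ is small. Thus $f_h\in\mathcal F$.

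It remains to handle the other two constraints in $\mathcal F_*$. By (7) and (4), for small $h$,
$$f_h=g_h+r_h,\qquad g_h=f+h(L_\gamma+\beta)f,\qquad \|r_h\|_\gamma\le C\eta h .$$
By (S) and $\lambda\ge4\beta$, we have $\Pi g_h=0$ and, for small $h$,
$$\|g_h\|_\gamma^2\le(1-6\beta h)\delta^2+Ch^2\le(1-\beta h)^2\delta^2 .$$
If $\eta$ is small enough, it follows that $\|f_h\|_\gamma\le\delta$ and, by (5), that $D(\Pi f_h)=D(\Pi r_h)\le\frac12\beta h\,w$. Hence
$$f_h-\Pi f_h\in(1+\tfrac12\beta h)\mathcal F_* .$$
Since $\xi(\Pi f_h)=0$, the right side of (8) is at most $(1-\beta h)(1+\frac12\beta h)\|\xi\|_*+O(h^2)$. Take the supremum over $f\in\mathcal F_*$. ∎

## 4. Deterministic stability

In this section $(\mu_t)$ is either a fixed trajectory of the Kac process, or a Boltzmann solution with $|\mu_0|_6<\infty$. Its *defect* is
$$M_t=\mu_t-\mu_0-\int_0^tQ(\mu_s,\mu_s)\,ds,$$
which vanishes for a Boltzmann solution. We measure it in the norm
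$$\|\xi\|_+=\sup\{\xi(f):Df\le\langle v\rangle^4\}.$$
For $\xi$ with finite fourth moment, $w\le\langle v\rangle^4$, (4) and $D(|v|^4)\le2\langle v\rangle^4$ give, respectively,
$$\|\xi\|\le\|\xi\|_+,\qquad \|Q(\rho,\xi)\|\le C|\rho|_3\|\xi\|_+,\qquad |\xi(|v|^4)|\le2\|\xi\|_+ .$$

The path $\mu_t-M_t$ is continuous and piecewise $C^1$ in the norm $|\cdot|_4$. For a Kac trajectory this is clear. A Boltzmann solution is Lipschitz in $|\cdot|_5$ by (M) and (1), and hence $C^1$ in $|\cdot|_4$ by (1) again.

**Lemma 3.** There is $k_0=k_0(d)\ge6$ such that the following holds. Let $\nu\in\mathcal S$ with $|\nu|_6<\infty$, and let $\mathcal E=\sup_{t\le T}\|M_t\|_+$. Then for $t\le T$,
$$W(\mu_t,\phi_t\nu)\le C\big(W(\mu_0,\nu)+\mathcal E\big)\exp\Big(C\int_0^t|\mu_s+\phi_s\nu|_3\,ds\Big),\tag{10}$$
$$W(\mu_t,\phi_t\nu)\le Ce^{Ct}\,|\mu_0+\nu|_{k_0}\big(W(\mu_0,\nu)+\mathcal E\big).\tag{11}$$

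*Proof.* Put $\rho_t=\frac12(\mu_t+\phi_t\nu)$ and $\xi_t=\mu_t-M_t-\phi_t\nu$. Then $\xi_t$ vanishes on the collision invariants. Since $Q$ is symmetric,
$$\dot\xi_t=2Q(\rho_t,\xi_t)+2Q(\rho_t,M_t).$$
By Lemma 2(a), the upper right derivative of $\|\xi_t\|$ satisfies
$$\tfrac{d^+}{dt}\|\xi_t\|\le C|\rho_t|_3\,(\|\xi_t\|+\mathcal E).$$
Grönwall's lemma gives (10).

For (11) we may assume $\mathcal E\le\frac14$, because $W\le4$. Let $E=|v|^2+|v_*|^2$. Direct computation, with $|v-v_*||v+v_*|\le E$, gives
$$\int(|v'|^4+|v_*'|^4)\,d\sigma=\tfrac12E^2+\tfrac1{2d}|v-v_*|^2|v+v_*|^2\le\tfrac34E^2 .$$
Write $m_j=\mu_t(|v|^j)$. Use $\ell_{\mu_t}\ge|v|$ on the negative terms and $|v-v_*|\le|v|+|v_*|$ on the positive one:
$$Q(\mu_t,\mu_t)(|v|^4)\le\iint|v-v_*|\Big(\tfrac32|v|^2|v_*|^2-\tfrac14|v|^4-\tfrac14|v_*|^4\Big)d\mu_t\,d\mu_t\le3m_3-\tfrac12m_5 .$$
Since $m_0=m_2=1$, Hölder's inequality gives $1\le m_3\le m_4$ and $m_3m_4\le m_5$.

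Let $y=m_4-M_t(|v|^4)$. As $|M_t(|v|^4)|\le\frac12$, we have $\frac12\le\frac12m_4\le y\le\frac32m_4$. Therefore
$$\dot y\le3m_4-\tfrac12m_3m_4\le\big(6-\tfrac13m_3\big)y .$$
Dividing by $y$ and integrating,
$$\int_0^tm_3\,ds\le18t+3\log\big(2|\mu_0|_4\big).\tag{12}$$
The same bound applies to $\phi_t\nu$. Since $|\mu_t|_3\le Cm_3$, the exponential in (10) is at most $Ce^{Ct}(|\mu_0|_4|\nu|_4)^r$ for some $r=r(d)\ge1$. By Jensen's inequality,
$$(|\mu_0|_4|\nu|_4)^r\le|\mu_0|_4^{2r}+|\nu|_4^{2r}\le|\mu_0+\nu|_{8r}.$$
Take $k_0=8r$. ∎

**Proof of Theorem A.** By (M), $|\phi_t\mu|_4\le C$ for $t\ge1$. Since $|\xi|_3^2\le|\xi|_2|\xi|_4$, (R) gives a time $t_0=t_0(d)$ such that $|\phi_t\mu-\gamma|_3\le\eta$ for all $t\ge t_0$ and all $\mu$.

For $t\le t_0$, apply (11) with $\mathcal E=0$. For $t\ge t_0$, the difference $\xi_t=\phi_t\mu-\phi_t\nu$ solves $\dot\xi_t=2Q(\rho_t,\xi_t)$, where $\rho_t=\frac12(\phi_t\mu+\phi_t\nu)$ satisfies $|\rho_t-\gamma|_3\le\eta$. Lemma 2(b) gives
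$$\tfrac{d^+}{dt}\|\xi_t\|_*\le-\beta\|\xi_t\|_* .$$
By (6), $\|\xi_t\|\le Ce^{-\beta(t-t_0)}\|\xi_{t_0}\|$, and the theorem follows. ∎

## 5. The martingale and the telescoping sum

Now let $M_t$ be the defect of the Kac process, and put $q=d+4$.

**Lemma 4.** For $p\ge2$,
$$\mathbb E\sup_{t\le1}\|M_t\|_+^p\le C_p\,N^{-p/d}\,|\mu_0^N|_{3qp}.$$

*Proof.* Let $\theta=N^{-1/d}$, and let $\varphi$ be the centred Gaussian density with covariance $\theta^2I$. Define $A\xi=\varphi*(\langle v\rangle^q\xi)$, an element of the Hilbert space $H^{-1}(\mathbb R^d)$. Since $d\ge3$,
$$\|\varphi\|_{H^{-1}}^2\le C\int|z|^{-2}e^{-\theta^2|z|^2}dz=C\theta^{2-d}=CN\theta^2 .$$
The $H^{-1}$ norm is translation invariant, so
$$\|A\xi\|_{H^{-1}}\le C\theta\sqrt N\,|\xi|_q.\tag{13}$$

If $Df\le\langle v\rangle^4$, then $g=\langle v\rangle^{-q}f$ satisfies $Dg\le C\langle v\rangle^{-d}$. Thus $\|g\|_{H^1}\le C$ and $|g-\varphi*g|\le C\theta$. Writing $g=(g-\varphi*g)+\varphi*g$ gives
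$$\|\xi\|_+\le C\theta\,|\xi|_q+C\|A\xi\|_{H^{-1}}.\tag{14}$$

Let $t_1,\dots,t_n$ be the collision times in $[0,1]$, and put
$$x_i=N\,|\mu_{t_i}^N-\mu_{t_i-}^N|_q,\qquad S_r=\frac1N\sum_{i\le n}x_i^r,\qquad S_0=\frac nN .$$
By (1),
$$\sup_{t\le1}|M_t|_q\le S_1+4\int_0^1|\mu_t^N|_{q+1}^2\,dt .$$
For fixed $N$, the jump rates and the function $\mu\mapsto A\mu$ are bounded on the state space. So $AM_t$ is a martingale by Dynkin's formula. It has finite variation, so its quadratic variation is the sum of its squared jumps. By (13), $[AM]_1\le C\theta^2S_2$. Now (14), (BDG) and Jensen's inequality give
$$\mathbb E\sup_{t\le1}\|M_t\|_+^p\le C_p\,\theta^p\,\mathbb E\Big[S_1^p+S_2^{p/2}+\int_0^1|\mu_t^N|_{2p(q+1)}\,dt\Big].$$

By Hölder's inequality, $S_1^p\le S_0^{p-1/2}S_{2p}^{1/2}$ and $S_2^{p/2}\le S_0^{(p-1)/2}S_{2p}^{1/2}$. Hence each is at most $1+S_0^{2p}+S_{2p}$. The number $n$ is dominated by a Poisson variable of mean $2N$, so $\mathbb ES_0^{2p}\le C_p$.

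A collision of $v$ and $v_*$ has $x_i\le4(\langle v\rangle+\langle v_*\rangle)^q$. Such collisions occur with intensity $N|v-v_*|\,\mu_t^N(dv)\,\mu_t^N(dv_*)\,dt$, so
$$\mathbb ES_{2p}\le C_p\int_0^1\mathbb E|\mu_t^N|_{2pq+1}\,dt .$$
All moment orders that appear are at most $3qp$, and (M) finishes the proof. ∎

**Proof of Theorem B.** For integers $j\ge0$ put
$$\mathcal E_j=\sup_{j\le t\le j+1}\|M_t-M_j\|_+,\qquad Y_j=|\mu_j^N+\mu_{j+1}^N|_{k_0}.$$
Apply (11) to the trajectory started at time $j$, with $\nu=\mu_j^N$:
$$W(\mu_t^N,\phi_{t-j}\mu_j^N)\le CY_j\mathcal E_j\qquad(j\le t\le j+1).$$
Let $n\ge0$ be an integer and $t\in[n,n+1]$. Use the triangle inequality, then Theorem A together with the bound $|\phi_1\mu_j^N|_{k_0}\le C$ from (M):
$$
\begin{aligned}
W(\mu_t^N,\phi_t\mu_0^N)&\le W(\mu_t^N,\phi_{t-n}\mu_n^N)+\sum_{j<n}W\big(\phi_{t-j-1}\mu_{j+1}^N,\ \phi_{t-j-1}\phi_1\mu_j^N\big)\\
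&\le C\sum_{j\le n}e^{-\beta(n-j)}\,Y_j^2\,\mathcal E_j .
\end{aligned}
$$
Let $k=\max(4k_0,6q)$. By Cauchy–Schwarz, the Markov property, Lemma 4 and (M),
$$\mathbb E\big[(Y_j^2\mathcal E_j)^p\big]\le\big(\mathbb EY_j^{4p}\big)^{1/2}\big(\mathbb E\mathcal E_j^{2p}\big)^{1/2}\le C_p\,|\mu_0^N|_{kp}\,N^{-p/d}.$$
Minkowski's inequality and the geometric series then give, uniformly in $n$,
$$\mathbb E\sup_{n\le t\le n+1}W(\mu_t^N,\phi_t\mu_0^N)^p\le C_p\,|\mu_0^N|_{kp}\,N^{-p/d}.$$
The interval $[s,s+T]$ is covered by at most $T+2$ such unit intervals. Summing over them proves the theorem. ∎

This completes the proof of (2), and hence of (H1) and (H2).

## 6. Complements

Nothing above depends on this section.

**The rate is optimal.** Suppose $\mu\in\mathcal S$ has at most $N$ atoms, and let $f=\min(1,\operatorname{dist}(\cdot,\operatorname{supp}\mu))$. Then $\mu(f)=0$, while $\gamma(f)\ge cN^{-1/d}$ because $\gamma$ has a bounded density. Hence $W(\mu,\gamma)\ge c'N^{-1/d}$. Since $\phi_t\mu_0\to\gamma$, no uniform-in-time bound can have a better rate.

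**Dimension two.** In [H], the assumption $d\ge3$ is stated for (H1) but not repeated for (H2). We used it in only two places.

The first is the reference for (R). The paper [MM] is set in dimension $d\ge2$. There, (R) follows from (M) and the special case $\nu=\gamma$ of the estimate that [H] quotes from [MM, Lemma 6.6], namely $|\phi_t\mu-\gamma|_2\le Ce^{-ct}|\mu|_m^{1/2}$ for some $c>0$ and large $m$.

The second is (13). When $d=2$ we have $\|\varphi\|_{H^{-1}}^2\le C\log N$. The same proof then gives (2) with $(\log N/N)^{1/2}$ in place of $N^{-1/d}$, which still implies (H2).

**Few moments.** The variant [H, Theorem 1.3] also follows. As in [H], we restart after a short time.

**Corollary.** Let $r>2$ and $p\ge2$. There are $\epsilon>0$ and $C$, depending only on $d,r,p$, such that if $|\mu_0^N|_r\le a$ and $|\mu_0|_r\le a$, then for every interval $J\subset[0,\infty)$ of length $T$,
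$$\mathbb E\sup_{t\in J}W_t\le Ca\big((1+T)^{1/p}N^{-\epsilon}+W_0^\epsilon\big).$$

*Proof.* We may assume $r\le3$. Put $b=(r-2)/(4-r)$ and $I_u=\int_0^u|\mu_t^N+\phi_t\mu_0|_3\,dt$. Interpolating between the orders $r$ and $4$ in (M) gives $\mathbb EI_u\le Cau^b$ for $u\le1$. The expected variation of either path on $[0,u]$, in the norm $|\cdot|_2$, is at most $C\,\mathbb EI_u$. Hence
$$\mathbb E\sup_{t\le u}W_t\le W_0+Cau^b .\tag{15}$$

By (M), there is $K\ge1$ such that the moments of order $kp$ of $\mu_t^N$ and $\phi_t\mu_0$ have $L^2(\mathbb P)$ norm at most $Ct^{-K}$ for $t\le1$. Set
$$s=N^{-1/(2dK)},\qquad x=W_0+s^b\le5,\qquad u=(x/5)^{1/(4K)} .$$
We claim that $\mathbb E[W_u;\,I_u\le1]\le Cax$. If $u\le s$, this follows from (15). If $u>s$, apply (10) and Lemma 4 from time $s$ on. They bound the expectation by $C(\mathbb EW_s+s^{-K}N^{-1/d})$, which is at most $Cax$ by (15).

For $t\ge u$,
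$$W_t\le W(\mu_t^N,\phi_{t-u}\mu_u^N)+W(\phi_{t-u}\mu_u^N,\phi_{t-u}\phi_u\mu_0).$$
Take the supremum over $t\in J$ with $t\ge u$, and then expectations. By Theorem B, the first term contributes at most
$$C(1+T)^{1/p}u^{-K}N^{-1/d}\le C(1+T)^{1/p}N^{-1/(2d)} .$$
By Theorem A, Cauchy–Schwarz, the claim and $W\le4$, the second contributes at most
$$4\,\mathbb P(I_u>1)+Cu^{-K}(ax)^{1/2}\le Ca\,x^{b/(4K)} .$$
Times $t\le u$ are covered by (15). ∎
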